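\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\pair}{(S^3,V)}
\newcommand{\sym}{\mathrm{MCG}}
\newcommand{\psym}{\mathrm{MCG}_+}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\title{The finite symmetry groups of knotted handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite symmetry groups of genus two handlebody-knots: they are exactly the groups of order at most six other than $\Z_5$, and those occurring for cylindrical handlebody-knots are exactly the groups of order dividing four. In every genus $g\geq 2$, a finite symmetry group is shown to act orthogonally on $S^3$. Conversely, every finite subgroup of $O(4)$ is the full symmetry group of a hyperbolic handlebody-knot, and we determine the genera in which it occurs, beyond an explicit bound of optimal order. A Gordon--Luecke type theorem is obtained for genus two handlebody-knots with a symmetry of order three.
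\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A handlebody $V$ of genus $g$ in the $3$-sphere is called a genus $g$ \emph{handlebody-knot}, and is \emph{trivial} if its exterior $E(V):=\overline{S^3-V}$ is also a handlebody. Its \emph{symmetry group} $\sym\pair$ consists of the isotopy classes of self-homeomorphisms of $\pair$. The classes that preserve the orientation of $S^3$ form the \emph{positive symmetry group} $\psym\pair$. A finite symmetry group of a classical knot is cyclic or dihedral. Koda, Ozawa and Wang ask for the corresponding statement in higher genus.

\begin{problem}[{\cite[Problem 1.2]{KOW}}]\label{prob}
Which finite groups are symmetry groups of handlebody-knots of genus $g\geq 2$?
\end{problem}

\subsection{Known symmetry groups}
We call $\pair$ \emph{atoroidal} if $E(V)$ contains no incompressible torus, \emph{cylindrical} if $E(V)$ contains an essential annulus, and \emph{hyperbolic} if $E(V)$ has a hyperbolic metric with totally geodesic boundary. By Funayoshi--Koda \cite{FK}, a genus two handlebody-knot has a finite symmetry group precisely when it is non-trivial and atoroidal. Its exterior is then $\partial$-irreducible by Tsukui \cite{Tsu}, so it is either cylindrical or hyperbolic.

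Earlier computations use a surface in $E(V)$ that every symmetry has to preserve. The symmetry theorem of \cite{KOW} treats genus two handlebody-knots with a type $4$-$1$ annulus, which are those induced by Eudave-Mu\~noz knots. It shows that their symmetry group is $\Z_2$ or $\Z_2\times\Z_2$, and decides which. Other classes, defined by annuli or decomposing spheres, are treated in \cite{Kod,WanJSJ,BPW,BPPW,OW}; a table is given in \cite{BPPW}. In higher genus, Wang \cite{WanHopf} has recently determined the symmetry groups of simple Hopf handlebody-links, and obtained every finite subgroup of $O(3)$ as the positive symmetry group of one of them.

\subsection{Finite group actions}
More is known about finite groups that act on $S^3$ and preserve a surface; see \cite{WWZZ} for their maximal orders in the orientation-preserving case, and \cite{GWWZ} for cyclic groups in genus two. Two difficulties separate such results from Problem \ref{prob}. The first is whether a finite subgroup of $\sym\pair$ acts on $\pair$ at all. This Nielsen realization problem is raised in \cite{WanHopf}, where it is solved for simple Hopf handlebody-links. The second is that an invariant handlebody may have more symmetries than the given ones, even infinitely many.

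\subsection{Main results}
We solve Problem \ref{prob} completely in genus two, with no hypothesis on annuli. Denote by $D_n$ the dihedral group of order $2n$.

\begin{theorem}\label{teo:two}
Suppose $\pair$ has genus two and a finite symmetry group. Then $(\sym\pair,\psym\pair)$ is one of the following eleven pairs.
\[
\begin{array}{c|cccc|ccc}
\sym & 1 & \Z_2 & \Z_2\times\Z_2 & \Z_4 & \Z_3 & \Z_6 & D_3\\ \hline
\psym\ (\text{chiral case}) & 1 & \Z_2 & \Z_2\times\Z_2 & - & \Z_3 & \Z_6 & D_3\\
\psym\ (\text{amphichiral case}) & - & 1 & \Z_2 & \Z_2 & - & \Z_3 & \Z_3
\end{array}
\]
Each pair is attained by infinitely many hyperbolic genus two handlebody-knots.
\end{theorem}

The next theorem passes from type $4$-$1$ annuli to arbitrary essential annuli. The bound $\Z_2\times\Z_2$ of \cite{KOW} remains valid for the positive symmetry group, but fails for the full one.

\begin{theorem}\label{teo:cyl}
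The pairs attained by non-trivial, atoroidal, cylindrical genus two handlebody-knots are exactly the six pairs in the first four columns of the table.
\end{theorem}

Both results rest on the following theorem, which holds in every genus.

\begin{theorem}\label{teo:nielsen}
Let $\pair$ have genus $g\geq2$, and let $H<\sym\pair$ be finite. Suppose $\pair$ is atoroidal, which is always the case if $\sym\pair$ is finite. Then, after an isotopy, $V$ is invariant under a subgroup of $O(4)$ that maps isomorphically onto $H$.
\end{theorem}

We say a finite group $G<O(4)$ is \emph{realized} by a $G$-invariant handlebody $V$ if $G\to\sym\pair$ is an isomorphism.

\begin{theorem}\label{teo:genus}
Let $G<O(4)$ be finite. If $G$ is realized by a handlebody-knot of genus $g\geq 2$, then
\begin{equation}\label{eq:cong}
1-g\equiv |X| \pmod{|G|}\quad\text{for some finite $G$-invariant set $X\subset S^3$}.
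\end{equation}
Conversely, if \eqref{eq:cong} holds and $g>10|G|(|G|+5)$, then $G$ is realized by infinitely many hyperbolic handlebody-knots of genus $g$.
\end{theorem}

Since $X$ may be empty, Theorems \ref{teo:nielsen} and \ref{teo:genus} give the following.

\begin{corollary}
A finite group is the symmetry group of a handlebody-knot of some genus $g\geq2$ if and only if it is isomorphic to a subgroup of $O(4)$.
\end{corollary}

A lower bound on $g$ that is quadratic in $|G|$ cannot be avoided; see Corollary \ref{cor:prime}. For $3\leq g\leq 10|G|(|G|+5)$ we have the necessary condition \eqref{eq:cong} and the sufficient condition in Theorem \ref{teo:construct}, but in general no exact criterion. Thus we do not obtain a complete list for each individual genus $g\geq3$.

Lastly, \cite{KOW} exhibits infinite families of genus two handlebody-knots with homeomorphic exteriors, all having a symmetry of order two. This cannot happen in order three.

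\begin{theorem}\label{teo:GL}
Let $V,V'$ be genus two handlebody-knots whose symmetry groups are finite of order divisible by three. If $E(V)$ and $E(V')$ are homeomorphic, then so are $\pair$ and $(S^3,V')$.
\end{theorem}

The methods have several precedents. Theorem \ref{teo:nielsen} parallels results of Zimmermann \cite{Zim} for Haken manifolds, Sakuma \cite{Sak} for links, and Flapan--Naimi--Pommersheim--Tamvakis \cite{FNPT} for spatial graphs. Placing a tangle in each cell of a decomposition to force hyperbolicity goes back to Myers \cite{Mye82}. Removing unwanted isometries by Dehn filling is an idea of Kojima \cite{Koj}. Paoluzzi--Porti \cite{PP} realize finite groups acting on $S^3$ as symmetry groups of hyperbolic links. The additional point in our construction is to keep the handlebody connected and of prescribed genus.

\section{Conventions and Preliminaries}\label{sec:prelim}

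\subsection{Convention}
Manifolds and group actions are smooth, and corners are rounded without mention. In dimension three, the smooth and piecewise linear mapping class groups agree. Mapping class groups include orientation-reversing classes. Handlebody-knots have genus at least two, and $N(\cdot)$ denotes a closed regular neighborhood. Since $V$ is connected, $E(V)$ is irreducible.

\subsection{Periodic maps}
Every finite group action on $S^3$ is conjugate to an orthogonal one \cite[Theorem E]{DL}. The fixed point set $\Fix(t)\subset S^3$ of a non-trivial $t\in O(4)$ is empty, two points, a circle, or a $2$-sphere. In the last two cases we call $t$ a \emph{rotation} and a \emph{reflection}, and $\Fix(t)$ its \emph{axis} and \emph{mirror}, respectively. An orientation-reversing involution that is not a reflection is a \emph{point reflection}. It is determined by either of its two fixed points.

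We use three standard facts about a finite group $G$ of diffeomorphisms of $\pair$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:inj} $G$ injects into $\sym\pair$. Indeed, $G$ acts faithfully on $\partial V$, and a periodic map of $\partial V$ isotopic to the identity is the identity.
\item\label{P:lef} If $t_*$ denotes the action of $t\in G$ on $H_1(V)$, then the Lefschetz formula for periodic maps reads $\chi(\Fix(t)\cap V)=1-\tr t_*$.
\item\label{P:spine} $V$ is an invariant regular neighborhood of an invariant graph whose vertices have valence at least three. This graph is obtained from an invariant system of meridian disks cutting $V$ into balls, on which the stabilizers act linearly; see \cite{MY,MMZ,DL}.
\end{enumerate}

\subsection{Excellent manifolds}
A compact connected orientable $3$-manifold with non-empty boundary is \emph{excellent} if it is irreducible, $\partial$-irreducible and not a ball, and all its proper incompressible annuli and tori are $\partial$-parallel. By Thurston \cite{Thu82}, it then has a finite volume hyperbolic metric in which the boundary tori are cusps and the other boundary components are totally geodesic. We need two results of Myers.

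\begin{theorem}[{\cite[Theorem 1.1]{Mye93}}]\label{teo:myers}
Let $J$ be a non-empty compact proper $1$-manifold in a compact connected orientable $3$-manifold. If $J$ meets each boundary sphere at least twice, then $J$ is homotopic rel $\partial J$ to a $1$-manifold with excellent exterior.
\end{theorem}

\begin{lemma}[{\cite[Lemma 2.1]{Mye93}}]\label{lm:glue}
Let $M_1,M_2$ be excellent and glued along a compact surface $F$ in their boundaries. Suppose each component of $F$ has negative Euler characteristic, and $F$ and $\overline{\partial M_i-F}$ are incompressible in $M_i$ for $i=1,2$. Then $M_1\cup_F M_2$ is excellent.
\end{lemma}

As $M_i$ is $\partial$-irreducible, the incompressibility hypothesis holds whenever every component of $\partial F$ is essential in $\partial M_i$.

\section{Nielsen realization}\label{sec:nielsen}

\begin{lemma}\label{lm:ator}
If $\sym\pair$ is finite, then $\pair$ is atoroidal.
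\end{lemma}
\begin{proof}
An incompressible torus $T\subset E(V)$ cuts $E(V)$ into a non-trivial knot exterior $Y$ and a manifold $Y'\supset\partial V$, and $\pi_1E(V)=\pi_1Y*_{\pi_1T}\pi_1Y'$. The center of a knot group is cyclic, so there is $a\in\pi_1T$ no non-zero power of which is central in $\pi_1Y$. Since $Y'$ is aspherical and $\chi(Y')=1-g\neq0$, the center of $\pi_1Y'$ is trivial \cite{Got}.

Let $\tau$ be the Dehn twist along $T$ in the direction $a$. Then $\tau^k$ induces the identity on $\pi_1Y'$ and conjugation by $a^k$ on $\pi_1Y$. Suppose this automorphism is conjugation by $w$. Then $w$ centralizes $\pi_1Y'$. Being non-abelian, $\pi_1Y'$ fixes only one vertex of the Bass--Serre tree. Hence $w\in\pi_1Y'$, and so $w=1$. Thus $a^k$ is central in $\pi_1Y$, and $k=0$. Therefore $\tau$ has infinite order in $\sym\pair$.
\end{proof}

\begin{lemma}[Extension]\label{lm:ext}
Let $W$ be a compact orientable irreducible atoroidal $3$-manifold with connected boundary of genus at least two. Let $H$ be a finite group of diffeomorphisms of $\partial W$, each of which extends over $W$. Then the action of $H$ extends to an action on $W$.
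\end{lemma}
\begin{proof}
Choose an $H$-invariant conformal structure $c$ on $\partial W$. By hyperbolization and the Ahlfors--Bers theory (see \cite{CM}), we can identify $W$ with $(\mathbb H^3\cup\Omega)/\Lambda$ in such a way that $\Omega/\Lambda=(\partial W,c)$. Here $\Lambda$ is a convex cocompact Kleinian group and $\Omega$ is its domain of discontinuity. The boundary of $W$ is allowed to be compressible.

Extend $h\in H$ over $W$ and lift the extension to $\mathbb H^3\cup\Omega$. The lift normalizes $\Lambda$, and is conformal or anticonformal on $\Omega$. By Marden's isomorphism theorem \cite{Mar}, it agrees on $\Omega$ with a possibly orientation-reversing M\"obius transformation, which then normalizes $\Lambda$. So $h$ has an extension that is isometric on the interior of $W$. Such an extension is unique, and hence these extensions form an action of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:nielsen}]
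The assertion about finite $\sym\pair$ is Lemma \ref{lm:ator}. The identity component of $\mathrm{Diff}(\partial V)$ is contractible. The kernel of the restriction $\sym\pair\to\sym(\partial V)$ is therefore
\[
\pi_0\mathrm{Diff}(V\ \mathrm{rel}\ \partial V)\times\pi_0\mathrm{Diff}(E(V)\ \mathrm{rel}\ \partial V).
\]
By Hatcher--McCullough \cite{HM}, the mapping class group rel boundary of a compact orientable irreducible $3$-manifold with non-empty boundary has a finite classifying space, and so is torsion-free. Hence $H$ injects into $\sym(\partial V)$.

By Kerckhoff \cite{Ker}, its image is realized by an action of $H$ on $\partial V$. Lemma \ref{lm:ext} extends this action over $V$ and over $E(V)$. Matching invariant collars, we obtain a smooth action on $\pair$. Each element of the acting group differs from the corresponding class in $H$ by an element of the above kernel.

This difference is trivial. To see it, apply the proof of Lemma \ref{lm:ext} to the extension given by the class in $H$. On each side $W$, this extension and the isometric one have lifts that agree on $\Omega$ and induce the same automorphism of $\Lambda$. As $W$ is aspherical, they are homotopic rel $\partial W$, and hence isotopic rel $\partial W$ by Waldhausen \cite{Wal}. Thus the action realizes $H$.

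Finally, the action is conjugate to an orthogonal one. Composing with a reflection if necessary, we may take the conjugating map to preserve orientation. It is then isotopic to the identity of $S^3$.
\end{proof}

\begin{lemma}\label{lm:isom}
If $\pair$ is hyperbolic, then $\sym\pair$ is the isomorphic image of a finite group of diffeomorphisms of $\pair$ acting isometrically on $E(V)$.
\end{lemma}
\begin{proof}
A diffeomorphism of a handlebody that fixes the boundary pointwise is isotopic to the identity rel boundary. So $\sym\pair$ injects into $\sym(E(V))$. By Mostow rigidity and \cite{Wal}, the latter is the finite group $\mathrm{Isom}(E(V))$. The image consists of the isometries that extend over $V$, and we apply Lemma \ref{lm:ext} with $W=V$.
\end{proof}

\section{Handlebody-knots with prescribed symmetry}\label{sec:construct}

Fix a finite group $G<O(4)$. The mirrors of the reflections in $G$ cut $S^3$ into closed \emph{chambers}, each with at most four walls. If $G$ has no reflection, the only chamber is $S^3$. The reflections in the walls of one chamber generate a subgroup that is transitive on chambers.

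By a \emph{tessellation} we mean the radial projection to $S^3$ of the boundary of a $G$-invariant convex $4$-polytope containing the origin in its interior, such that $G$ acts freely on the set of $3$-cells. We call the $3$-cells \emph{cells} and the $2$-cells \emph{faces}. By freeness, no mirror meets the interior of a cell, so each cell lies in a chamber. A face either lies in a mirror, and is then called a \emph{mirror face}, or has its interior in the interior of a chamber. By convexity, a cell has at most four mirror faces.

A tessellation is \emph{adapted} to a finite invariant set $X$ if, for each $x\in X$, the stabilizer $G_x$ is transitive on the cells containing $x$.

\begin{lemma}\label{lm:tess}
If $X$ consists of $s$ orbits, then there is a tessellation adapted to $X$ with at most $s+5$ orbits of cells.
\end{lemma}
\begin{proof}
Choose five points of $S^3-X$ with trivial stabilizers whose convex hull contains the origin in its interior. Let $P_0$ be the union of their orbits. Let $\epsilon>0$ be less than half the least distance between points of $X\cup P_0$. For one point $x$ in each orbit of $X$, choose $p_x$ with trivial stabilizer at distance less than $\epsilon$ from $x$. Let $P$ be the union of $P_0$ and the orbits of the points $p_x$.

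The facets of $\{y\in\mathbb R^4: \langle y,p\rangle\leq1\text{ for all }p\in P\}$ project to the Voronoi regions of $P$, and $G$ permutes these freely. The points of $P$ nearest to $x$ are exactly those of $G_xp_x$, so the tessellation is adapted.
\end{proof}

A \emph{$G$-graph on $X$} is a finite connected abstract graph with vertex set $X$ and no vertex of valence one, together with an action of $G$ that extends the action on $X$ and is free on the set of edges. Loops and multiple edges are allowed. Its \emph{genus} is its first Betti number.

\begin{theorem}\label{teo:construct}
Let $\Gamma$ be a $G$-graph on $X$ of genus $g\geq2$. If $G$ contains a reflection, suppose in addition that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the two ends of each edge lie in a common chamber;
\item in some tessellation adapted to $X$, the interior of each mirror face contains at least two points of $X$.
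\end{enumerate}
Then $G$ is realized by infinitely many hyperbolic handlebody-knots of genus $g$. Each is obtained from small round balls $N(x)$, $x\in X$, by equivariantly attaching one $1$-handle for each edge of $\Gamma$.
\end{theorem}

\begin{proof}
Fix an adapted tessellation, satisfying (ii) if there are reflections. Take each $N(x)$ so small that it meets only those closed cells of the tessellation, of any dimension, that contain $x$.

Let $K$ be a hyperbolic knot with trivial symmetry group, such as $9_{32}$ \cite{KS}. No non-trivial periodic diffeomorphism of $S^3$ preserves $K$. Indeed, such a map would be orientation-preserving and homotopically trivial on the exterior of $K$, which would then admit a circle action \cite{FY}.

In the interior of one cell, away from $N(X)$, take a solid torus $U=D^2\times S^1$ with core of type $K$. Let $k_i=\{q_i\}\times S^1$, $i=1,2,3$, be three parallel cores, with disjoint neighborhoods $\Delta_i\times S^1$. Let $L$ be the union of all translates of $k_1,k_2,k_3$. The translates of $U$ are disjoint, so $L$ has $3|G|$ components.

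\medskip\noindent\textbf{Step 1: Embedding $\Gamma$.}
Choose one edge from each orbit, and represent it by a path in the interior of a chamber, outside the interior of $N(X)\cup N(L)$. If the edge joins $x$ to $y$, the path runs from $\partial N(x)$ to $\partial N(y)$; we call its ends \emph{feet}. Take the paths generic. Then they miss the $1$-skeleton, cross faces transversally, and have their feet in the interiors of cells. Moreover, the feet and crossing points lie in pairwise distinct free orbits.

Make one of the paths cross every non-mirror face of its chamber at least twice, and then take all translates of all the paths. Now the interior of every face contains two crossing points or two points of $X$. Since the tessellation is adapted, every cell containing a point $x\in X$ contains a foot on $\partial N(x)$.

For a cell $\sigma$, set $\sigma_0:=\overline{\sigma-N(X)-N(L)}$. The paths meet $\sigma_0$ in proper arcs with distinct endpoints, which may be taken embedded and disjoint. They meet the outer boundary sphere of $\sigma_0$ at least twice. They also meet any other boundary sphere $\partial N(x)$ at least twice, as $\Gamma$ has no vertex of valence one.

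For one cell $\sigma$ in each orbit, use Theorem \ref{teo:myers} to replace these arcs by arcs that join the same pairs of points and have excellent exterior in $\sigma_0$. Transport the new arcs to the other cells by $G$. This is consistent because $G$ acts freely on cells. The union $V$ of $N(X)$ with thin invariant tubes around the arcs is a $G$-invariant handlebody. Its spine, obtained by extending the arcs radially in $N(X)$, is a copy of $\Gamma$, and we denote it by $\Gamma$ too.

\medskip\noindent\textbf{Step 2: $M:=\overline{E(V)-N(L)}$ is excellent.}
The boundary of a convex polytope is shellable \cite{BM}. Thus the cells can be ordered $\sigma_1,\dots,\sigma_m$ so that $B_j:=\sigma_1\cup\dots\cup\sigma_j$ is a ball for $j<m$, and $B_j\cap\sigma_{j+1}$ is a union of faces which is a disk for $j<m-1$ and equals $\partial\sigma_m$ for $j=m-1$. Each $M\cap\sigma_j$ is excellent by Step 1. We show by induction that each $M\cap B_j$ is excellent.

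Set $D:=B_j\cap\sigma_{j+1}$ and $F:=M\cap D$. The surface $F$ is connected, and $\chi(F)<0$ because $\Gamma$ meets the interior of every face at least twice. Let $B$ be either $B_j$ or $\sigma_{j+1}$. By Lemma \ref{lm:glue}, it suffices to show that each component of $\partial F$ is essential in $\partial(M\cap B)$. Apart from the tori around $L$, this boundary is the union of $Q:=M\cap\partial B$ and $R:=B\cap\partial V$.

No component of $R$ is a disk. Indeed, the components of $R$ correspond to the components $\Gamma'$ of $\Gamma\cap B$. The one given by $\Gamma'$ has the same genus as $\Gamma'$, and has one boundary circle for each point of $\Gamma'\cap\partial B$. Now $\Gamma'$ is not a point, since every cell containing $x\in X$ contains a foot at $x$. Also, the vertices of valence one of $\Gamma'$ lie on $\partial B$. So if $\Gamma'$ is a tree, it meets $\partial B$ at least twice.

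The surface $Q$ is a sphere with at least two holes in each face of $\partial B$. Every component of $\partial F$ is a component of $\partial Q$, except for the outer one when $D$ is a disk. The outer one is isotopic to a circle $c$ in the interior of $Q$ with holes on both sides, because both $D$ and $\overline{\partial B-D}$ contain a face. Hence the disjoint circles $\partial Q\cup c$ cut $Q\cup R$ into pieces none of which is a disk. By an innermost disk argument, all these circles are essential. This completes the induction.

\medskip\noindent\textbf{Step 3: Removing extra symmetries.}
Let $n=(n_1,n_2,n_3)$ be integers with sum zero. There is a map $u:\overline{D^2-\bigcup\Delta_i}\to S^1$ that equals $1$ near $\partial D^2$ and has degree $-n_i$ on $\partial\Delta_i$. The map $(q,z)\mapsto(q,u(q)z)$ sends the slope $\mu_i+n_i\lambda_i$ on $\partial N(k_i)$ to the meridian $\mu_i$, where $\lambda_i$ is the $S^1$-factor. Extend it equivariantly to the translates of $U$, and by the identity elsewhere. We obtain a $G$-equivariant diffeomorphism $\varphi_n$ of the exterior of $L$.

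The handlebody $V_n:=\varphi_n(V)$ is $G$-invariant and has the form described in the theorem. Its exterior is the Dehn filling of $M$ along the slopes $\mu_i+n_i\lambda_i$ and their translates, and the cores of the filling form the link $L\subset S^3$.

Apply the hyperbolic Dehn filling theorem \cite{Thu79} to the double of $M$ along $\partial V$. It gives $\epsilon>0$ such that, when all $|n_i|$ are large, $V_n$ is hyperbolic and the components of $L$ are exactly the primitive closed geodesics of length less than $\epsilon$. Fix a large $n_1$ and let $n_2\to\infty$. The lengths of the translates of $k_2,k_3$ tend to zero. Those of the translates of $k_1$ tend to positive limits, namely their lengths in the partially filled manifold. So for large $n_2$, every isometry of $E(V_n)$ permutes the $|G|$ translates of $k_1$.

Let $H\cong\sym(S^3,V_n)$ be the group given by Lemma \ref{lm:isom}. By the choice of $K$, the stabilizer of $k_1$ in $H$ is trivial, and hence $|H|\leq|G|$. By \ref{P:inj}, $V_n$ realizes $G$. The length of a shortest geodesic in $E(V_n)$ tends to zero, so infinitely many of the $V_n$ are inequivalent.
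\end{proof}

Note that, when $G$ has no reflection, the feet of the chosen edges in Step 1 can be placed in any prescribed open subsets of the spheres $\partial N(x)$. Step 3 does not move them.

\section{Symmetry classification}\label{sec:class}

\subsection{Genus two}
In the next four lemmas, $V$ is a non-trivial atoroidal genus two handlebody-knot that realizes $G<O(4)$. By Theorem \ref{teo:nielsen}, this covers all finite symmetry groups in genus two. Recall that $E(V)$ is $\partial$-irreducible.

\begin{lemma}[Reflections]\label{lm:refl}
If $\rho\in G$ is a reflection, then $\rho_*=-I$.
\end{lemma}
\begin{proof}
Since $\rho$ preserves $V$, its mirror $S$ is transverse to $\partial V$. The circles of $S\cap\partial V$ are disjoint geodesics in an invariant hyperbolic metric on $\partial V$. So they are essential, and there are at most three. They bound one half of $\partial V$, an orientable surface with $\chi=-1$, so their number is odd.

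The regions into which they cut $S$ lie alternately in $V$ and in $E(V)$, and by $\partial$-irreducibility no disk region lies in $E(V)$. This excludes a single circle, and also three nested circles. Hence the regions are a pair of pants in $E(V)$ and three disks in $V$. By \ref{P:lef}, $\tr\rho_*=-2$, so the involution $\rho_*$ is $-I$.
\end{proof}

\begin{lemma}\label{lm:faithful}
$G$ acts faithfully on $H_1(V)\cong\Z^2$.
\end{lemma}
\begin{proof}
Suppose $t\neq1$ and $t_*=I$. By \ref{P:lef}, the compact manifold $\Fix(t)\cap V$ has Euler characteristic $-1$, so it is $2$-dimensional. Then $t$ is a reflection, contradicting Lemma \ref{lm:refl}.
\end{proof}

In particular, every reflection in $G$ is central. Moreover $G$, being a finite subgroup of $GL_2(\Z)$, is isomorphic to a subgroup of $D_4$ or $D_6$.

\begin{lemma}\label{lm:four}
Every element of order four in $G$ reverses orientation, and $G\not\cong D_4$.
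\end{lemma}
\begin{proof}
If $t$ has order four, then $\tr t_*=0$ and $t_*^2=-I$. Thus
\[
\chi(\Fix(t)\cap V)=1,\qquad \chi(\Fix(t^2)\cap V)=3.
\]
If $t$ preserved orientation, it would be a rotation, as it has a fixed point. Then $\Fix(t)=\Fix(t^2)$, a contradiction. So $t$ reverses orientation and has two fixed points, exactly one of which, say $x$, lies in $V$.

Suppose $G\cong D_4$. Since $\langle t\rangle$ is normal, $G$ fixes $x$. Let $s$ be a non-central involution. Replacing $s$ by $ts$ if necessary, we may assume that $s$ reverses orientation. Then $s$ and $t^2s$ are orientation-reversing involutions, and they are not reflections because they are not central. Both are therefore the point reflection at $x$, which is absurd.
\end{proof}

\begin{lemma}\label{lm:six}
$G\not\cong D_6$.
\end{lemma}
\begin{proof}
Suppose $G\cong D_6$, and let $\Gamma$ be a spine as in \ref{P:spine}. By Lemma \ref{lm:faithful}, $G$ embeds in $\mathrm{Aut}(\Gamma)$. The handcuff graph and the wedge of two circles each have eight automorphisms. So $\Gamma$ is a $\theta$-graph and $G=\mathrm{Aut}(\Gamma)$.

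The stabilizer $G_v$ of a vertex $v$ is isomorphic to $D_3$. Each of its three involutions is non-central and fixes an edge pointwise, and hence is a rotation whose axis contains that edge. Thus $G_v$ acts on $T_vS^3$ as the dihedral group of rotations, whose three axes of order two are coplanar. It follows that $\Gamma$ lies in a great $2$-sphere, so $V$ is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:two}]
By Lemmas \ref{lm:faithful}--\ref{lm:six}, $\sym\pair$ is isomorphic to a proper subgroup of $D_4$ or $D_6$. These are the seven groups in the table. The subgroup $\psym\pair$ has index at most two and is not $\Z_4$, which leaves the eleven pairs.

To attain them, regard $S^3$ as the unit sphere in $\mathbb C^2$, and set
\begin{gather*}
r(z,w)=(-z,w),\qquad t(z,w)=(e^{2\pi i/3}z,w),\\
x=(0,1),\qquad y=(0,i),\qquad v=(1,0).
\end{gather*}
Each row below specifies a group $G$ without reflections, and a graph with one free orbit of edges for each edge listed.
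\[
\begin{array}{c|c|c|c|c}
 & (G,\ G\cap SO(4)) & \text{generators} & s(z,w) & \text{edges}\\ \hline
1 & (1,1) & & & \text{two loops at }x\\
2 & (\Z_2,\Z_2) & s & (\bar z,\bar w) & \text{a loop at }x\\
3 & (\Z_2,1) & s & (-z,\bar w) & \text{a loop at }x\\
4 & (\Z_2\times\Z_2,\Z_2\times\Z_2) & r,s & (\bar z,\bar w) & xy\\
5 & (\Z_4,\Z_2) & s & (iz,\bar w) & xy\\
6 & (\Z_3,\Z_3) & t & & xy\\
7 & (\Z_6,\Z_6) & t,s & (z,-w) & vy\\
8 & (D_3,D_3) & t,s & (\bar z,\bar w) & vy\\
9 & (D_3,\Z_3) & t,s & (\bar z,-w) & vy
\end{array}
\]
In rows 1--3 the graph is a wedge of two circles. In rows 4 and 5 we have $G_x=G$ and $G_y=\langle r\rangle$, so it is a subdivided wedge of two circles. In row 6 it is a $\theta$-graph. In rows 7--9 we have $G_v=\langle s\rangle$ and $G_y=\langle t\rangle$, so it is the complete bipartite graph $K_{2,3}$. All are $G$-graphs of genus two, and Theorem \ref{teo:construct} applies.

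It remains to attain $(\Z_k\times\Z_2,\Z_k)$ for $k=2,3$. For $k=3$, let $V'$ be a hyperbolic handlebody-knot from row 6, and set $B:=N(x)$. For $k=2$, obtain $V'$ from Theorem \ref{teo:construct} with $G=\langle r\rangle$ and one orbit of loops at $x$, placing one foot of the chosen loop in $\{\im w>0\}$ and the other in $\{\im w<0\}$. In this case set $B:=N(x)\cap\{\im w\geq0\}$.

In both cases $B$ is a $\Z_k$-invariant ball, and $\overline{V'-B}$ is a ball meeting $B$ in three meridian disks of $V'$. So $F:=B\cap\partial V'$ is a pair of pants whose boundary circles are essential in $\partial V'$. Doubling $(\overline{S^3-B},\overline{V'-B})$ along $\partial B$ gives a genus two handlebody-knot $\pair$ with an action of $\Z_k\times\Z_2$, in which the second factor reverses orientation. Its exterior is the double of $E(V')$ along $F$, so it is hyperbolic by Lemma \ref{lm:glue}. Its symmetry group contains $\Z_k\times\Z_2$ by \ref{P:inj} and has order at most six, so the two groups are equal.

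Finally, let $V'=V_n$ with all $|n_i|\to\infty$. The resulting exteriors are Dehn fillings, along longer and longer slopes, of the double along $F$ of the manifold $M$ in Step 2. That double is excellent by Lemma \ref{lm:glue}, so infinitely many of these exteriors are distinct.
\end{proof}

\subsection{Cylindrical handlebody-knots}
Let $V$ be a non-trivial atoroidal genus two handlebody-knot preserved by $t\in O(4)$ of order three. By Lemma \ref{lm:faithful} and \ref{P:inj}, $t_*\neq I$. An invariant spine as in \ref{P:spine} is therefore a $\theta$-graph whose vertices are fixed by $t$ and whose edges are permuted cyclically. Hence $t$ is a rotation, $S^3/t$ is a $3$-sphere, and the branch set is a trivial knot $C$. The quotient $V/t$ consists of two balls, each containing a trivial arc of $C$, joined by a $1$-handle. Thus
\begin{equation}\label{eq:tangle}
(S^3/t,C)\text{ is the union of a rational tangle $V/t$ and a $2$-string tangle }E(V)/t.
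\end{equation}

\begin{lemma}\label{lm:three}
In this situation, $\pair$ is hyperbolic.
\end{lemma}
\begin{proof}
Suppose $E(V)$ contains an essential annulus. It is not Seifert fibered. Nor is it an $I$-bundle over a closed surface, since it lies in $S^3$ and has connected boundary. So the frontier of its characteristic submanifold is a non-empty union of essential annuli. By Meeks--Scott \cite[Section 8]{MS}, the characteristic submanifold can be taken $t$-invariant. Thus there is an essential annulus $A$ with $tA=A$ or $tA\cap A=\emptyset$.

A map of order three of an annulus has no fixed point. Hence $A$ misses the axis, and projects to an embedded annulus $A'$ in the ball $B:=E(V)/t$, disjoint from $C$. As $\partial A$ is essential in $\partial V$, each component of $\partial A'$ has two of the four points of $C\cap\partial B$ on each side. So $\partial A'$ cuts $\partial B$ into two disks and an annulus $A''$ disjoint from $C$. The torus $A'\cup A''$ bounds a submanifold $Y\subset B$. The two arcs of $C\cap B$ miss $A'$ and end outside $Y$, so $Y\cap C=\emptyset$. Let $\tilde Y\subset E(V)$ be the component of the preimage of $Y$ that contains $A$. It is an unbranched cover of $Y$.

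Suppose $Y$ is a solid torus. Each component of $\partial A'$ bounds a disk outside $Y$, and hence is a longitude. Then $Y$ is a product between $A'$ and $A''$, and $A$ is $\partial$-parallel through $\tilde Y$, a contradiction.

Otherwise $\partial Y$ is incompressible in $Y$, so $\tilde Y$ is bounded by tori incompressible in $\tilde Y$. The frontier of $\tilde Y$ consists of translates of $A$, so $\pi_1\tilde Y$ injects into $\pi_1E(V)$. This contradicts atoroidality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:cyl}]
Theorem \ref{teo:nielsen} and Lemma \ref{lm:three} exclude the last three columns. The pair $(\Z_2\times\Z_2,\Z_2)$ is attained by the cylindrical handlebody-knot $\mathbf 4_1$; see \cite{WanJSJ} and \cite[Table 1]{BPPW}. The other five pairs are those in rows 1--5 above.

Let $G$ be the group in one of these rows, and let $V'$ be a hyperbolic handlebody-knot realizing it, constructed with all feet at $x$ of the listed edge in $\{\im w>0\}$. In row 1, put the feet of one loop in $\{\im w>0\}$ and those of the other in $\{\im w<0\}$. The invariant disk $\delta:=N(x)\cap\{\im w=0\}$ then cuts $V'$ into two solid tori $V_1',V_2'$, which are exchanged by $s$ in rows 2--5.

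The stabilizer of $V_1'$ is trivial in rows 1--3. In rows 4 and 5 it is $\langle r\rangle$, and $r$ acts on the torus $\partial V'_1$ with four fixed points, one of them in $\delta$. Every slope is then represented by the preimage of an arc in $\partial V_1'/r$ that joins two branch points and misses $\delta/r$. In all cases, we can therefore choose annuli $A_i\subset\partial V_i'-\delta$, each winding three times along $V'_i$, such that $A_1\cup A_2$ is $G$-invariant.

Let $V_i\subset V_i'$ be thin collars of the annuli $\overline{\partial V_i'-A_i}$, chosen equivariantly, and set $U_i:=\overline{V_i'-V_i}$. The $V_i$ and $U_i$ are solid tori. So $V:=V_1\cup_\delta V_2$ is a $G$-invariant genus two handlebody, and
\[
E(V)=U_1\cup_{A_1}E(V')\cup_{A_2}U_2.
\]
Each $A_i$ is incompressible and not $\partial$-parallel in $E(V)$. In particular $\pi_1E(V)$ contains $\pi_1E(V')$ and is not free, so $V$ is non-trivial.

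The cores of $A_1,A_2$ are not isotopic in $\partial V'$, and $E(V')$ is excellent. Hence every incompressible annulus in $E(V')$ with boundary in $A_1\cup A_2$ is parallel into $A_1$ or $A_2$. An incompressible torus in $E(V)$ could thus be isotoped into $E(V')$ or some $U_i$, which is impossible. So $V$ is atoroidal and cylindrical. Since $E(V')$ is excellent and the $U_i$ are Seifert fibered solid tori, $A_1\cup A_2$ gives the JSJ decomposition of $E(V)$.

By the uniqueness of this decomposition, every class in $\sym\pair$ has a representative $f$ preserving $V'=V\cup U_1\cup U_2$. After composing with an element of $G$, we may assume that $f$ is trivial in $\sym(S^3,V')$. The inclusion induces an isomorphism $H_1(V;\mathbb Q)\to H_1(V';\mathbb Q)$, so $f$ acts trivially on $H_1(V)$. By Lemma \ref{lm:faithful}, $f$ is trivial in $\sym\pair$. Together with \ref{P:inj}, this shows that $V$ realizes $G$.
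\end{proof}

\subsection{Higher genus}

\begin{proof}[Proof of Theorem \ref{teo:genus}]
Suppose $V$ is $G$-invariant. Triangulate it equivariantly, so that the stabilizer of each simplex fixes it pointwise. Choose equivariantly one point in each open simplex of even dimension, and $|G|-1$ points in each open simplex of odd dimension. The resulting set $X$ satisfies $|X|\equiv\chi(V)=1-g \pmod{|G|}$.

Conversely, suppose \eqref{eq:cong} holds, and choose a set $X_0$ satisfying it with as few orbits as possible. No orbit of $X_0$ is free. Also $X_0$ has fewer than $|G|$ orbits, since any $|G|$ integers contain a non-empty subfamily whose sum is divisible by $|G|$. Add a free orbit $Gx_0$. By Lemma \ref{lm:tess}, the resulting set has an adapted tessellation with at most $|G|+5$ orbits of cells, and hence at most $4(|G|+5)$ orbits of mirror faces.

In one face from each of these orbits, choose two new interior points, and add their orbits. The stabilizer of a mirror face acts freely on the two adjacent cells, so it is generated by the reflection. Hence the two new orbits are distinct and contain $|G|$ points in total, and the tessellation is still adapted. We obtain a set $X$ that satisfies \eqref{eq:cong} and condition (ii) of Theorem \ref{teo:construct}, and has at most $9|G|+40$ orbits.

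Let $C$ be the chamber containing $x_0$, and $G_C$ its stabilizer. Join $x_0$ by an edge to
\begin{itemize}
\item a point of $C$ in each of the other orbits of $X$;
\item a point of $X$ on each wall of $C$;
\item the point $\gamma x_0$, for each $\gamma\in G_C$, including $\gamma=1$.
\end{itemize}
These are at most $(9|G|+39)+4+|G|=10|G|+43$ edges. Let each generate a free orbit of edges. The resulting graph satisfies condition (i).

The component containing $x_0$ is preserved by $G_C$ and by the reflections in the walls of $C$, and these generate $G$. It also meets every orbit, so the graph is connected. There is no vertex of valence one: $x_0$ carries a loop, and the vertices outside $Gx_0$ have non-trivial stabilizers.

By hypothesis, $k:=(g-1+|X|)/|G|$ is an integer greater than $10|G|+43$. Add free orbits of loops until there are $k$ orbits of edges. The genus is then $1+k|G|-|X|=g$, and Theorem \ref{teo:construct} applies.
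\end{proof}

\begin{corollary}\label{cor:prime}
Let $p$ be an odd prime and $g\geq2$. Then $\Z_p$ is the symmetry group of a genus $g$ handlebody-knot if and only if $g\equiv1\pmod p$ or $g=a(p-1)+bp$ for some integers $a,b\geq0$.

In particular, for $p\geq5$ and $g=p^2-4p+2$, a rotation group of order $p$ satisfies \eqref{eq:cong} but is not realized in genus $g$.
\end{corollary}
\begin{proof}
For necessity, Theorem \ref{teo:nielsen} lets us assume that $V$ is invariant under $t\in SO(4)$ of order $p$. If $\Fix(t)\cap V$ is empty or a circle, then $p$ divides $\chi(V)=1-g$. Otherwise it consists of $a+1$ arcs for some $a\geq0$. Let $b$ be the genus of $\partial V/t$. Then $1-g=p(1-b)-(p-1)(a+1)$, that is, $g=a(p-1)+bp$.

For sufficiency, let $t$ be a rotation and apply Theorem \ref{teo:construct}. If $g=1+jp$, use a free orbit of vertices joined in a $p$-cycle, with $j$ orbits of loops. If $g=a(p-1)+bp$, use $a+1$ points of the axis, joined consecutively by $a$ free orbits of edges, with $b$ free orbits of loops.

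For a rotation group, \eqref{eq:cong} holds for all $g$, as $X$ may be any finite subset of the axis. If $a(p-1)+bp\equiv2\pmod p$, then $a\geq p-2$, so $a(p-1)+bp\geq p^2-3p+2$. This gives the last assertion.
\end{proof}

\section{Complement problem}\label{sec:compl}

\begin{proof}[Proof of Theorem \ref{teo:GL}]
By Theorem \ref{teo:nielsen} and Lemma \ref{lm:three}, $V$ and $V'$ are hyperbolic. By Lemma \ref{lm:isom}, they are preserved by diffeomorphisms $t,t'$ of $S^3$ of order three that act isometrically on the exteriors. Both are conjugate to orthogonal maps, so \eqref{eq:tangle} applies to them. Let $C,C'$ be the branch sets.

By Mostow rigidity, there is an isometry $f:E(V)\to E(V')$. The group $\mathrm{Isom}(E(V'))$ acts faithfully on $\partial V'$, and no group of order nine acts faithfully on a closed surface of genus two. By Sylow's theorem, we may therefore assume that $f$ conjugates $\langle t\rangle$ to $\langle t'\rangle$. Then $f$ descends to a homeomorphism of tangles $\bar f:E(V)/t\to E(V')/t'$.

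The double cover of $S^3/t$ branched along the trivial knot $C$ is a $3$-sphere. In it, the rational tangle $V/t$ lifts to a neighborhood of a knot $k$, and $E(V)/t$ lifts to the exterior of $k$. If $k$ were trivial, then $E(V)/t$ would be a rational tangle \cite{Lic}, and $E(V)$ would be a handlebody. So $k$ is non-trivial, and so is the knot $k'$ obtained in the same way from $V'$.

The map $\bar f$ lifts to a homeomorphism between the exteriors of $k$ and $k'$, which preserves meridians by Gordon--Luecke \cite{GL}. A rational tangle is determined, relative to its boundary, by the meridian of its double branched cover. Hence $\bar f$ extends to a homeomorphism $(S^3/t,C)\to(S^3/t',C')$ taking $V/t$ to $V'/t'$. Its lift to the threefold cyclic branched covers is a homeomorphism $\pair\to(S^3,V')$.
\end{proof}

\end{document}
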